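\documentclass[a4paper,12pt]{article}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\hO}{\widehat{\mathcal{O}}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\idx}{idx}
\DeclareMathOperator{\diag}{diag}

\title{Connection preserving degenerations\\ of $q$-difference Lax forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\begin{abstract}
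For $|q|\ne1$, every rational linear $q$-difference system is shown to be, after a normalization, a limit of gauge transforms of one Fuchsian system.
The slopes are arbitrary. The size, the degree and the index of rigidity are unchanged, and Lax pairs converge as well.
In particular, solutions of the seven degenerate $q$-Painlev\'e equations in Murata's list are limits of B\"acklund transforms of single solutions of $q$-$\mathrm{P_{VI}}$.
The solutions of $q$-$\mathrm{P_{VI}}$ which occur are characterized by their connection matrices.
\end{abstract}

\section{Introduction}

The $q$-Painlev\'e equations are classified by rational surfaces (\cite{S}) and are linked to each other by coalescence.
Jimbo and Sakai obtained $q$-$P(A_3)$, that is $q$-$\mathrm{P_{VI}}$, from deformations of a Fuchsian $2\times2$ system which preserve Birkhoff's connection matrix (\cite{B,JS}).
Murata degenerated this system and found Lax forms of the seven equations below $q$-$P(A_3)$ (\cite{M}).
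In each of them, some of the four zeros $\xi_1,\dots,\xi_4$ of the determinant of the coefficient matrix have gone to $0$ or to $\infty$. See Table~\ref{table:list}.

\begin{table}[htbp]
\centering
\begin{tabular}{|c||c|c|c|c|c|c|c|}
\hline
Type & $A_4$ & $A_5$ & $A_5^{\sharp}$ & $A_6$ & $A_6^{\sharp}$ & $A_7$ & $A_7'$\\
\hline
$I_0$ & $\emptyset$ & $\{3\}$ & $\{2\}$ & $\{2,3\}$ & $\{1,2\}$ & $\{1,2,3\}$ & $\{1,2\}$\\
\hline
$I_\infty$ & $\{4\}$ & $\{4\}$ & $\{4\}$ & $\{4\}$ & $\{4\}$ & $\{4\}$ & $\{3,4\}$\\
\hline
\end{tabular}
\caption{Indices of the zeros sent to $0$ and to $\infty$}
\label{table:list}
\end{table}

Lax forms are now known for all $q$-Painlev\'e equations (\cite{Y,KNY}), and Rains developed a geometric theory of their moduli spaces (\cite{R1,R2}).
Degenerations of particular higher order systems were computed by Kawakami (\cite{K}) and by Matsugashita, Suzuki and Tsuchimi (\cite{MST}).
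These are limits of equations, in which the connection matrix is not followed.
Ohyama, Ramis and Sauloy proposed to extend the monodromy theory of $q$-$P(A_3)$ to Murata's list (\cite{ORS}).

The closest results on limits with fixed monodromy are those of Mano for $q$-$P(A_3)$ (\cite{Ma}) and of Lin, Tang and Xu for generic systems of degree one (\cite{LTX}). There the system splits into simpler ones as the deformation variables tend to the boundary.
For differential equations, isomonodromic confluence was studied by Bolibrukh (\cite{Bo}). Hiroe unfolded unramified irregular systems into Fuchsian ones with the same index of rigidity (\cite{H}), without fixing the monodromy.

We prove here that the degenerations of \cite{M} are instances of a general theorem, and that they can be carried out without changing the connection matrix.
Every irregular system, ramified or not, is a limit of Schlesinger transforms of one Fuchsian system with the same number of accessory parameters.
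The class of this Fuchsian system determines the class of the irregular one, including its Stokes data.

Section~\ref{sec:lax} fixes the setting and states the general result, Theorem~\ref{thm:main}.
Section~\ref{sec:deg} contains its proof.
In Section~\ref{sec:a3} we treat the equations of Table~\ref{table:list}. There we obtain a rate of convergence for the solutions and a criterion in terms of the connection matrix.

\section{Lax forms of arbitrary size}\label{sec:lax}

\subsection{Normal systems}
We write $\sigma f(x)=f(qx)$, $\cO=\C\{x\}$ and $\hO=\C[[x]]$, and study $n\times n$ systems
\begin{equation}
\sigma Y=AY,\qquad A\in \GL_n(\C(x)).
\end{equation}
The gauge transform of $A$ by $H$ is $H[A]=(\sigma H)AH^{-1}$.
A \emph{class} is an orbit under rational gauge transformations.
A \emph{Birkhoff system of degree $N$} is a polynomial $A_0+\dots+x^NA_N$ with $A_0$ and $A_N$ invertible.
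We assume $|q|>1$. The case $|q|<1$ is reduced to this one by passing to $A(x/q)^{\top}$, with base $1/q$.

Let $\mu=d/r$ be in lowest terms, with $r\ge1$.
A \emph{pure block} of slope $\mu$ is an array of $m\times m$ matrices indexed by $0\le a,b<r$. Its $(a,b)$ entry is
\begin{equation}\label{eq:pure}
x^{\mu+(a-b)/r}C_a,\qquad C_a\in\GL_m(\C),
\end{equation}
if the power of $x$ is an integer, and is $0$ otherwise.
The first $m$ unknowns then satisfy $\sigma^rv=x^dCv$ with a constant matrix $C$, which determines the block up to constant conjugation.
We call $C$ the exponent matrix and its eigenvalues the \emph{exponents}.
A pure block is holomorphic at $0$ if and only if $\mu\ge0$.

We use the following results from \cite[\S1]{PR}; see also \cite{RSZ}.
\begin{itemize}
\item Over $\C((x))$, every system is equivalent to a direct sum of pure blocks. This defines its slopes $\alpha_1\le\dots\le\alpha_n$.
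\item A convergent system has a unique filtration by convergent subsystems whose quotients are pure of increasing slopes.
\item Formal morphisms between convergent pure systems converge. A nonzero morphism between two pure blocks exists only if their slopes agree and they have a common exponent modulo $q^\Z$.
\end{itemize}

We call $A$ \emph{normal at $0$} if it is equivalent to a direct sum of pure blocks under $\GL_n(\hO)$.
For the point $\infty$ we fix $N$ and put
\begin{equation}
A^*(x)=x^NA(1/(qx))^{\top}.
\end{equation}
Then $(H[A])^*=H^*[A^*]$ with $H^*(x)=(H(1/x)^{\top})^{-1}$.
We call $A$ \emph{normal at $\infty$} if $A^*$ is normal at $0$.

Normality is only a choice of gauge.
Given any rational $A$, choose a rational $R$ which approximates the formal gauge transformations at $0$ and $\infty$ to high order. Then $R[A]$ is normal at both points.
Multiplication by a scalar polynomial preserves normality and clears the denominators.

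\subsection{Monodromy data}
Let $E=\C^*/q^\Z$.
The local meromorphic solutions along a spiral $x_0q^\Z$ which are holomorphic at the points close to $0$ form a vector bundle $V_0$ on $E$. The bundle $V_\infty$ is defined in the same way.
The two bundles have the same meromorphic sections.
The slope filtrations induce filtrations on them; for $V_0$ we write $V_{\le\nu}$, with quotients $\gr_\nu$.
A pure block \eqref{eq:pure} gives a semistable bundle of rank $mr$ and degree $md$, whose stable factors correspond to its exponents modulo $q^\Z$.

We call these two filtered bundles, with the identification of their meromorphic sections, the \emph{monodromy data} of $A$.
For a Birkhoff system they amount to the exponents and the connection matrix.
We rely on the following theorem. Its formulation goes back to Kontsevich and Soibelman, and a proof is given in \cite[Theorem~1.2]{BP}.
\begin{quote}
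(RH)\ \ Taking monodromy data is an equivalence from rational systems to pairs of bundles on $E$ which are identified at the generic point, each filtered with semistable quotients of increasing slopes.
\end{quote}
In particular, a meromorphic gauge transformation on $\C^*$ between rational systems is rational if it identifies their monodromy data.
The data of $A^*$ are the dual data of $A$ with the two ends exchanged, up to a twist by a line bundle.

The \emph{local type} of $A$ consists of the graded bundles of $V_0$ and $V_\infty$, up to isomorphism, and of the relative position of $V_0$ and $V_\infty$ at each point of $E$.

If $A$ is a polynomial of degree at most $N$, then $V_0\subset V_\infty$.
Let $\cT=V_\infty/V_0$, and let $\beta_i$ be the slopes of $A^*$. We define the index of rigidity by
\begin{equation}\label{eq:idx}
\begin{split}
\idx A={}&\dim\End\cT+\sum_\nu\dim\End(\gr_\nu V_0)+\sum_\nu\dim\End(\gr_\nu V_\infty)\\
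&+\sum_{i,j}\min(\alpha_i,\alpha_j)+\sum_{i,j}\min(\beta_i,\beta_j)-n^2N .
\end{split}
\end{equation}
We have $\idx A^*=\idx A$.
For non-resonant Birkhoff systems, \eqref{eq:idx} is the index of Sakai and Yamaguchi (\cite{SY}).
As usual, $2-\idx A$ is called the number of accessory parameters.

\subsection{Statement of the result}

\begin{theorem}\label{thm:main}
Let $A\in\GL_n(\C(x))$ be a polynomial of degree at most $N$ which is normal at $0$ and $\infty$.
There are $n\times n$ Birkhoff systems $A^{(k)}$ of degree $N$, and meromorphic matrices $H_k$ on $\C^*$ with $A^{(k)}=H_k[A]$, which have the following properties.
\begin{enumerate}
\item[(1)] As $k\to\infty$, $A^{(k)}\to A$ coefficientwise and $H_k\to I$ locally uniformly on $\C^*$.
\item[(2)] All $A^{(k)}$ belong to one class $A^\natural$.
\item[(3)] $\idx A^{(k)}=\idx A$.
\item[(4)] The assignment $A\mapsto A^\natural$ is part of an injection from all classes with the local type of $A$ to the classes with the local type of $A^\natural$. Its image is given by the non-vanishing of the determinants in Lemma~\ref{lem:data}, one for each step of the construction.
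\item[(5)] Suppose that $A(x,t)$ satisfies the hypothesis for every $t\in t_0q^\Z$, and that
\begin{equation}\label{eq:cc}
A(x,qt)B(x,t)=B(qx,t)A(x,t),\qquad B(\cdot,t)\in\GL_n(\C(x)).
\end{equation}
Then the $H_k$ can be chosen so that $B^{(k)}=H_k(x,qt)B(x,t)H_k(x,t)^{-1}$ is rational in $x$. The pair $(A^{(k)},B^{(k)})$ satisfies \eqref{eq:cc}, and for each $t$ the matrices $B^{(k)}$ have bounded degree and converge to $B$.
\end{enumerate}
\end{theorem}

By the normalization above, every rational $q$-difference Lax form is thus a degeneration of a Fuchsian one, up to a gauge transformation and a scalar factor.

\section{Degenerations}\label{sec:deg}

We remove the nonzero slopes at $0$ one at a time.
Let all slopes be non-negative and not all zero.
If some slope is not an integer, let $\mu=d/r$ be a slope with the largest denominator. Otherwise let $\mu=d$ be the largest slope, and $r=1$.
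Write
\begin{equation}
(r,d)=(r_1,d_1)+(r_2,d_2),\qquad r_1d_2-r_2d_1=1,\qquad \mu_i=d_i/r_i .
\end{equation}
For $r\ge2$ we take the Farey parents of $\mu$, so that $r_1,r_2\ge1$.
For $r=1$ we take $(1,d-1)$ and $(0,1)$, so that $\mu_2=\infty$.
All $r_i$ and $d_i$ are non-negative.
Every fraction other than $\mu$ strictly between two Farey parents has denominator greater than $r$. Hence in both cases $\mu$ is the only slope in $(\mu_1,\mu_2)$.

\subsection{Deformation of a pure block}
Put $s=x^{d_2}\sigma^{-r_2}$ and $U=x^{-d_1}\sigma^{r_1}$. Then
\begin{equation}\label{eq:sU}
Us=qsU,\qquad x\doteq s^{r_1}U^{r_2},\qquad \sigma\doteq s^{d_1}U^{d_2},
\end{equation}
where $\doteq$ means equality up to a power of $q$ depending only on $\mu$.
For $C\in\GL_m(\C)$, consider the equation
\begin{equation}\label{eq:model}
Uv=(s-\ve)Cv .
\end{equation}

To write it as a system, let $\cL=\C[s]^m$, where a row vector $f$ stands for $f(s)v$.
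Let $s$ act by multiplication and $U$ by $f(s)\mapsto(s-\ve)f(qs)C$. Then $x$ and $\sigma$ act by \eqref{eq:sU}.
The operator $x$ raises the degree by $r$ and acts invertibly on leading coefficients.
Hence $\cL$ is free over $\C[x]$, with the components of $s^av$ $(0\le a<r)$ as a basis.

Let $Q_\ve(x)$ be the matrix of $\sigma$ in this basis. It is polynomial in $x$ and $\ve$.
The matrix $Q_0$ is a pure block of slope $\mu$ with exponent matrix $\doteq C$, and every pure block of this slope arises so, up to constant conjugation.
For example,
\[
Q_\ve=x^{d-1}(x-\ve)C\quad(r=1),\qquad
Q_\ve=\begin{pmatrix}-\ve C&C\\ qxI&0\end{pmatrix}\quad(\mu=1/2).
\]
We use the $q$-exponential function
\[
\varphi(\zeta)=\prod_{j\ge0}(1-\zeta q^{-j})^{-1},\qquad \varphi(\zeta/q)=(1-\zeta)\varphi(\zeta).
\]
Its Taylor coefficients are bounded.

\begin{lemma}\label{lem:model}
\textup{(a)} There is a matrix $g_\ve$ with $g_\ve[Q_0]=Q_\ve$ and $g_\ve=I+O(\ve)$ locally uniformly on $\C^*$.
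If $r=1$, then $g_\ve=\varphi(\ve/x)I$.
If $r\ge2$ and $\ve$ is small, then $g_\ve$ and $Q_\ve$ are holomorphic and invertible on $\C^*$.

\textup{(b)} Let $\ve\ne0$. Under $\GL_{mr}(\hO)$, the matrix $Q_\ve$ is equivalent to the direct sum of a pure block of slope $\mu_1$ with exponent matrix $-\ve C$ and, if $r\ge2$, a pure block of slope $\mu_2$ with exponent matrix $q^{r_2d_2}\ve^{-1}I_m$.
\end{lemma}

\begin{proof}
(a) The case $r=1$ is immediate, so let $r\ge2$.
The map $f\mapsto f\varphi(\ve/s)$ from $\cL$ to $\C[s^{\pm1}]^m[[\ve]]$ carries the action of $U$ with parameter $\ve$ to its action with parameter $0$.
It commutes with $s$, and hence with $x$ and $\sigma$.
Expanding $s^a\varphi(\ve/s)v$ in the basis $s^bv$ gives a power series $g_\ve$ in $\ve$ such that $(\sigma g_\ve)Q_0=Q_\ve g_\ve$ and $g_0=I$.

For the parameter $0$, \eqref{eq:sU} gives
\[
s^{-j-r}v\doteq q^{-jr_2}x^{-1}C^{r_2}s^{-j}v .
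\]
On a compact subset of $\C^*$, the coefficients of $s^{-j}v$ are therefore $O(K^j|q|^{-r_2j^2/(2r)})$ for some $K$. So the series converges for all $\ve$ and all $x\ne0$.

For large $k$, $x^k$ is a constant multiple of $\sigma s^{kr_1-d_1}U^{kr_2-d_2}$.
Thus $x^k\cL\subset\sigma\cL$, which means that $x^kQ_\ve^{-1}$ is a polynomial.
For small $\ve$, the matrix $g_\ve$ is invertible on $1\le|x|\le|q|$. Its functional equation makes it invertible on $\C^*$.

(b) We have
\[
x^k\cL=s^{kr_1}\prod_{0\le i<kr_2}(s-\ve q^{-i})\,\cL .
\]
By the Chinese remainder theorem, the $x$-adic completion of $\cL$ is $\C[[s]]^m\times\prod_{i\ge0}\C^m$.
The second factor records the values at $s=\ve q^{-i}$, and is absent if $r=1$. Both factors are stable under $s$ and $U$.

In the first factor, take the series $\chi=1+O(s)$ with $(s-\ve)\chi(qs)=-\ve\chi(s)$, and put $v'=\chi(s)v$. Then $Uv'=-\ve Cv'$.
Up to invertible constant matrices, $x$ and $\sigma$ send $s^av'$ to $s^{a+r_1}v'$ and $s^{a+d_1}v'$.
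So the basis $s^av'$ $(0\le a<r_1)$ gives a pure block, and $\sigma^{r_1}v'=-\ve x^{d_1}Cv'$.

In the second factor, let $\delta_i$ be the standard basis of the $i$-th copy of $\C^m$.
Then $s\delta_i=\ve q^{-i}\delta_i$, and $U\delta_i$ is a nonzero multiple of $C\delta_{i+1}$.
In the same way $\delta_0,\dots,\delta_{r_2-1}$ give a pure block of slope $\mu_2$.
Its exponent matrix is obtained by applying $\sigma^{r_2}s=q^{r_2d_2}x^{d_2}$ to $\delta_0$.
\end{proof}

\subsection{Unfolding of the monodromy data}
Fix the class of $\ve$ modulo $q^\Z$.
If $r\ge2$, let $S$ be the stable bundle of slope $\mu_2$ with exponent $\ve^{-1}$.
If $r=1$, let $S$ be the skyscraper sheaf at the point $p=\ve q^\Z$.
Let $\cG=\gr_\mu V_0$, of rank $mr$.

Since $\mu<\mu_2$, we have $\Hom(S,\cG)=0$ and $\Ext^1(\cG,S)=0$. By the Riemann--Roch theorem, $\dim\Hom(\cG,S)=m$.
The components of a surjection $\cG\to S^m$ therefore form a basis of $\Hom(\cG,S)$.
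Consequently all such surjections have the same kernel $\cG'$, which is the intersection of the kernels of all maps $\cG\to S$.
This is a spherical twist in the sense of \cite{ST}.

By Lemma~\ref{lem:model}, a surjection exists:
\begin{equation}\label{eq:ext}
0\to\cG'\to\cG\to S^m\to0 .
\end{equation}
Moreover $\cG'$ is semistable of slope $\mu_1$, and modulo $q^\Z$ its exponents are those of $\cG$ multiplied by $-\ve$.

Any extension of $S^m$ by $\cG'$ is given by a linear map
\begin{equation}
e:\C^m\to\Ext^1(S,\cG')
\end{equation}
between spaces of dimension $m$.
For \eqref{eq:ext} we have $\det e\ne0$, because $\Hom(S,\cG)=0$.
Two bijections $e$ differ by an automorphism of $S^m$, so every extension with $\det e\ne0$ is isomorphic to $\cG$.
Since $e$ is bijective, every endomorphism of $\cG'$ extends to $\cG$, and the extension is unique because $\Hom(S,\cG)=0$. Conversely, every endomorphism of $\cG$ preserves $\cG'$. Thus
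\begin{equation}\label{eq:end}
\End\cG\cong\End\cG'.
\end{equation}

We choose the class of $\ve$ so that the following conditions hold.
\begin{itemize}
\item $\cG'$ and $\gr_{\mu_1}V_0$ have no common stable factor.
\item If $r\ge2$, then $S$ is not a stable factor of $\gr_{\mu_2}V_0$.
\item If $r=1$, then $V_0=V_\infty$ at $p$.
\end{itemize}
This excludes finitely many classes, which depend only on the local type.

Let $W\subset V_{\le\mu}$ be the preimage of $\cG'$.
The \emph{unfolded data} are obtained by replacing $V_{\le\nu}$ with $W$ for $\mu_1\le\nu<\mu_2$. For $r=1$ this includes replacing $V_0$ with $W$. The filtered bundle $V_\infty$ is kept.

Semistable bundles of equal slope without a common stable factor have no morphisms and no nontrivial extensions between them.
Hence the new quotient of slope $\mu_1$ is canonically $\gr_{\mu_1}\oplus\,\cG'$.
For $r\ge2$, the new quotient of slope $\mu_2$ is canonically $S^m\oplus\gr_{\mu_2}$. For $r=1$, the sheaf $\cT$ acquires the summand $S^m$.

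\begin{lemma}\label{lem:data}
Unfolding commutes with isomorphisms and preserves the right-hand side of \eqref{eq:idx}.
It is injective on the classes of a given local type.
Any data of the new local type determine an extension of $S^m$ by $\cG'$, and they lie in the image if and only if $\det e\ne0$.
\end{lemma}

\begin{proof}
The first assertion holds because $\cG'$ is canonical.

By \eqref{eq:end}, the first line of \eqref{eq:idx} increases by $\dim\End S^m=m^2$.
The sum $\sum_{i,j}\min(\alpha_i,\alpha_j)$ is twice the area under the convex polygon with slopes $\alpha_1,\dots,\alpha_n$ starting at the origin.
Unfolding replaces the edge $m(r,d)$ with $m(r_1,d_1)$ and $m(r_2,d_2)$. This removes a triangle of area $m^2/2$, so the sum decreases by $m^2$.

The old data are recovered as follows.
The bundle $V_{<\mu}$ is the preimage in $W$ of the summand $\gr_{\mu_1}$.
For $r\ge2$, the bundle $V_{\le\mu}$ is the preimage of the summand $S^m$. For $r=1$, it is the bundle equal to $V_\infty$ at $p$ and to $W$ elsewhere.
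This proves injectivity.

The same rule applies to any data of the new type, and makes $V_{\le\mu}/V_{<\mu}$ an extension of $S^m$ by $\cG'$.
The condition $\det e\ne0$ is necessary for lying in the image.
If it holds, the extension is isomorphic to $\cG$, and we obtain data of the old type whose unfolding is the given one. They come from a rational system by (RH).
\end{proof}

\subsection{Convergence}

\begin{proposition}\label{prop:step}
Let $A$ be a polynomial of degree at most $N$, normal at $0$.
For every small $\ve$ in the chosen class, there is a meromorphic matrix $H$ on $\mathbb{P}^1\setminus\{0\}$ with $H(\infty)=I$ and with the following properties.
The matrix $A_\ve=H[A]$ is a polynomial of degree at most $N$, normal at $0$, and
\[
A_\ve=A+O(\ve),\qquad H=I+O(\ve)\ \text{ locally uniformly.}
\]
The matrix $H$ identifies the unfolded data of $A$ with the data of $A_\ve$.
If $r=1$, then $\det A_\ve=(1-\ve/x)^m\det A$.
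\end{proposition}

\begin{proof}
\emph{Step 1: a triangular form.}
Take $\widehat R\in\GL_n(\hO)$ with $\widehat R[A]=D=\diag(D_1,\dots,D_l)$, where the $D_i$ are pure blocks of increasing slopes $\nu_i$ and one of them is $Q_0$.
Take $R_1\in\GL_n(\cO)$ carrying the slope filtration of $A$ to the coordinate flag.
Then $\widehat RR_1^{-1}$ is block upper triangular. Its diagonal blocks are formal isomorphisms of convergent pure systems, so they converge.
Truncating its unipotent factor at a high order, we obtain $R\in\GL_n(\cO)$ with
\begin{equation}
T=R[A]=D(I+X).
\end{equation}
Here $X$ is strictly block upper triangular and holomorphic, and $X(0)=0$.

Consider a block whose rows belong to a slope with denominator $r'$ and whose columns belong to a slope with denominator $r''$.
We give the term $x^k$ in its position $(a,b)$ the \emph{weight} $k-a/r'+b/r''$.
Weights add under products, and $D_i^{\pm1}$ is homogeneous of weight $\pm\nu_i$.

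\emph{Step 2: removal of the polar parts.}
For a matrix Laurent series $F$, let $\|F\|$ be the sum, over all its terms, of the modulus of the coefficient times $\rho^{\text{weight}}$.
This norm is submultiplicative, and $\|D_i^{-1}\|\,\|D_j\|$ is a constant times $\rho^{\nu_j-\nu_i}$.
Fix $\rho$ so small that these products are less than $1/4$ for $i<j$, and that $R^{\pm1}$ and $X$ are holomorphic on $|x|\le|q|^2\rho$.

Let $g=\diag(I,g_\ve,I)$, and let $\widetilde D$ be $D$ with $Q_0$ replaced by $Q_\ve$. Then
\[
g[T]=\widetilde D(I+\widetilde X),\qquad \widetilde X=gXg^{-1}.
\]
The matrix $\widetilde X$ is holomorphic in the punctured disc, and so is $\widetilde D_i^{-1}$ for $i<l$.
For $r=1$ this is true because $Q_\ve$ is the last block, so that only the factor $1/\varphi(\ve/x)$ enters $\widetilde X$.
For small $\ve$ we have $\|\widetilde D_i^{-1}\|\,\|\widetilde D_j\|<1/2$ for $i<j$.

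Let $\Pi$ be the projection onto the powers $x^k$ with $k\le0$. Then $\|\Pi\widetilde X\|=O(\ve)$, and $\|\sigma F\|\le\|F\|$ whenever $F=\Pi F$.
By contraction, the equation
\begin{equation}\label{eq:fix}
F=\Pi\bigl(\widetilde X_{ij}+\widetilde D_i^{-1}(\sigma F)\widetilde D_j\bigr)\qquad(i<j)
\end{equation}
has a solution with $\|F\|=O(\ve)$.
If $F$ is holomorphic for $|x|>\rho'$, then \eqref{eq:fix} shows that it is holomorphic for $|x|>\rho'/|q|$. Thus $F$ is holomorphic on $\C^*$.

Apply the unipotent gauge transformation with $F$ in the block $(i,j)$. It replaces $\widetilde X_{ij}$ with
\[
\widetilde X_{ij}+\widetilde D_i^{-1}(\sigma F)\widetilde D_j-F,
\]
which is holomorphic at $0$ and vanishes there.
The other blocks which change lie farther from the diagonal. They change by $O(\ve)$ and remain holomorphic in the punctured disc.
By induction on $j-i$, we obtain $G=G_1g$, with $G_1$ unipotent, block triangular and holomorphic on $\C^*$, such that
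\begin{equation}\label{eq:Te}
\|G-I\|=O(\ve),\qquad T_\ve=G[T]=\widetilde D(I+X_\ve),
\end{equation}
where $X_\ve$ is holomorphic in the disc and $X_\ve(0)=0$.

\emph{Step 3: normality.}
By Lemma~\ref{lem:model}(b), a block diagonal element of $\GL_n(\hO)$ transforms $T_\ve$ into $D'(I+X')$.
Here $D'$ is a direct sum of pure blocks $D_i'$ with non-decreasing slopes, and $X'$ is strictly block upper triangular with $X'(0)=0$. So $X'$ has positive weight.

For $i<j$, the map $F\mapsto F-D_i'^{-1}(\sigma F)D_j'$ is bijective on formal matrices of positive weight.
Indeed, if the slopes differ, the second term raises the weight.
If they agree, the map preserves each homogeneous component, which has finite dimension. It is injective there because $D_i'$ and $D_j'$ have no common exponent modulo $q^\Z$.

Matrices of positive weight have entries in $\hO$.
We can therefore remove $X'$ block by block within $\GL_n(\hO)$, and $T_\ve$ is normal.

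\emph{Step 4: the global system.}
On the circle $|x|=\rho$, the matrix $R^{-1}GR$ is $I+O(\ve)$ in the algebra of absolutely convergent Laurent series.
It has a Birkhoff factorization
\begin{equation}\label{eq:fact}
R^{-1}GR=H_+^{-1}H,\qquad H(\infty)=I .
\end{equation}
The factors are $I+O(\ve)$, and they are holomorphic and invertible inside and outside the circle, respectively.
The identity \eqref{eq:fact} continues $H_+^{\pm1}$ holomorphically to $|x|<|q|^2\rho$, and $H$ meromorphically to the punctured disc.

Now $A_\ve=H[A]$ is holomorphic for $|x|>\rho$ and is $O(x^N)$ at $\infty$.
For $|x|<|q|\rho$ it equals $(H_+R^{-1})[T_\ve]$, which is holomorphic and normal at $0$.
So $A_\ve$ is a polynomial of degree at most $N$, and $A_\ve=A+O(\ve)$ by Cauchy's formula.
The relation $H=A_\ve^{-1}(\sigma H)A$ extends the estimate for $H$ to compact subsets of the punctured disc.

If $r=1$, Liouville's theorem applied to the determinant of \eqref{eq:fact} gives $\det H=\varphi(\ve/x)^m$. This yields the formula for $\det A_\ve$.

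\emph{Step 5: the monodromy data.}
Nothing changes at $\infty$.
Near $0$, $H$ agrees with the block triangular matrix $G$ up to holomorphic invertible factors.
The slope filtration of $T_\ve$ is obtained by refining the block $Q_\ve$ by its own slope filtration and merging equal slopes.

If $r\ge2$, then $G$ is holomorphic and invertible on $\C^*$, so $V_0$ is unchanged.
The new term of the filtration cuts out in $\cG$ the kernel of a surjection onto $S^m$, and this kernel is $\cG'$.
If $r=1$, then $G^{-1}=g^{-1}G_1^{-1}$, and $1/\varphi(\ve/x)$ has simple zeros at the points $\ve q^{-j}$, $j\ge0$.
So $G^{-1}$ maps $V_0(T_\ve)$ onto $W$.
In both cases we obtain the unfolded data.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
A step with $r\ge2$ replaces a slope by two slopes with smaller denominators. A step with $r=1$ lowers the largest slope by one.
After finitely many steps all slopes at $0$ vanish, and normality then means that the constant term is invertible.
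These steps preserve normality at $\infty$.
We next perform the same construction on the starred matrix. This leaves the constant term unchanged and makes the coefficient of $x^N$ invertible.

Fix the classes modulo $q^\Z$ of the parameters $\ve_1,\ve_2,\dots$ of all the steps.
For each $k$, choose representatives one after another, each sufficiently small. Proposition~\ref{prop:step} then gives (1).
The resulting data depend only on the classes of the $\ve_i$, so (2) follows from (RH).
Assertions (3) and (4) follow from Lemma~\ref{lem:data}.

For (5), note that all $A(x,t)$ lie in one class. We use the same classes of the $\ve_i$ for all $t$, and at stage $k$ the same representatives for all $t=t_0q^j$ with $|j|\le k$.
Unfolding commutes with isomorphisms, so $B^{(k)}$ is rational by (RH). It satisfies \eqref{eq:cc} by its definition, and it converges to $B$ locally uniformly away from the poles.
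It remains to bound its degree. We mark the objects at time $qt$ with a bar.

In one step, take $\rho$ so small that $B^{\pm1}$ has no poles in the punctured disc.
The matrix $\bar RBR^{-1}$ preserves the slope filtration, so it is block triangular.
It follows that $\bar G\bar RBR^{-1}G^{-1}$ and its inverse are holomorphic in the punctured disc; for $r=1$ we use that $\bar g_\ve=g_\ve$ is scalar.
Thus the poles of $B^{\pm1}$ in $\C^*$ and their orders do not change.

If $B^{(k)}$ has order $j$ at $0$, the lowest term of \eqref{eq:cc} shows that $q^j$ is the quotient of an eigenvalue of $\bar A^{(k)}(0)$ by an eigenvalue of $A^{(k)}(0)$.
At each stage, let $J$ be the finite set of integers $j$ for which $q^j$ is the quotient of an exponent at time $qt$ by an exponent of the same slope at time $t$.
By Lemma~\ref{lem:model}(b), a step multiplies the exponents of slope $\mu$ by the same factor at both times, and creates the same scalar exponent at both times.
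By the choice of $\ve$, none of the resulting exponents is congruent modulo $q^\Z$ to one already present at its slope.
So a step can add only $0$ to $J$, and the order at $0$ is bounded independently of $k$.
The point $\infty$ is treated in the same way. \qed

\section{Degeneration from $q$-$P(A_3)$}\label{sec:a3}

\subsection{The Lax forms}
Put $(\xi_1,\xi_2,\xi_3,\xi_4)=(a_1t,a_2t,a_3,a_4)$.
In \cite{M}, each equation of Table~\ref{table:list} is the condition \eqref{eq:cc} for a $2\times2$ matrix
\begin{equation}\label{eq:M}
\begin{gathered}
A=A_0+xA_1+x^2\diag(\kappa_1,0),\qquad \text{$\theta_1t$ is an eigenvalue of $A_0$},\\
\det A=\kappa_1\kappa_2\,x^{|I_0|}\prod_{i\notin I_0\cup I_\infty}(x-\xi_i).
\end{gathered}
\end{equation}
All parameters are nonzero. The unknowns are defined by
\begin{equation}\label{eq:yz}
A_{12}(x)=w(x-y),\qquad z=\frac{(y-\xi_1)(y-\xi_2)}{qA_{11}(y)},
\end{equation}
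where $\xi_i$ is read as $0$ for $i\in I_0$.
By a solution we mean one given by such a Lax pair on $t_0q^\Z$, with $w\ne0$ and $A_{11}(y)\ne0$.

The parameters $a_i$ with $i\in I_0\cup I_\infty$ do not occur in \eqref{eq:M}, and we now introduce them. (In \cite{M} the symbol $a_4$ is reused for $-\kappa_2$; we do not follow this.) Put
\begin{equation}
\kappa_2'=\kappa_2\prod_{i\in I_\infty}(-a_i^{-1}),\qquad
\theta_2'=\kappa_1\kappa_2'a_1a_2a_3a_4/\theta_1 .
\end{equation}
A \emph{Jimbo--Sakai matrix} with these parameters has the form
\begin{equation}\label{eq:JS}
\begin{gathered}
A'=A_0'+xA_1'+x^2\diag(\kappa_1,\kappa_2'),\qquad
\text{$A_0'$ has eigenvalues $\theta_1t$, $\theta_2't$},\\
\det A'=\kappa_1\kappa_2'\prod_{i=1}^4(x-\xi_i).
\end{gathered}
\end{equation}
Its unknowns $y',z'$ are defined by \eqref{eq:yz}, with the actual values of $\xi_1,\xi_2$.
By \cite{JS}, the condition \eqref{eq:cc} for $A'$ and
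\begin{equation}\label{eq:B}
B'=\frac{x\,(xI+B_0')}{(x-q\xi_1)(x-q\xi_2)}
\end{equation}
implies that $(y',z')$ solves $q$-$P(A_3)$.
Changing the parameters by powers of $q$ within one class is a Schlesinger transformation, which acts on $q$-$P(A_3)$ as a B\"acklund transformation (see \cite{O}).

We fix the classes modulo $q^\Z$ of the new parameters and assume
\begin{equation}\label{eq:nr}
\xi_i/\xi_j\ (i\ne j),\quad \theta_1/\theta_2',\quad \kappa_1/\kappa_2'\ \notin q^\Z .
\end{equation}
Such a choice exists whenever those of the quotients which involve only the old parameters are not in $q^\Z$.

For $A'$, the bundles split as $V_0=L_1\oplus L_2$ and $V_\infty=L_1'\oplus L_2'$, where $L_1$ belongs to $\theta_1t$ and $L_1'$ to $\kappa_1$.
Let $P(x)$ be the matrix of the inclusion $V_0\to V_\infty$. It is Birkhoff's connection matrix with its elementary factors removed.

\subsection{Degeneration of the solutions}
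Let $\eta$ be the maximum of $|a_i|$ for $i\in I_0$ and of $|a_i|^{-1}$ for $i\in I_\infty$.
The new parameters may vary independently within their classes.

\begin{theorem}\label{thm:qP}
Assume \eqref{eq:nr}.
\begin{enumerate}
\item[(1)] Let $(y,z)$ be a solution of an equation of Table~\ref{table:list}.
There is one class which contains, for each $t$ and all sufficiently small $\eta$, a Jimbo--Sakai matrix $A'(x,t)$. This matrix is unique up to diagonal conjugation.
Its unknowns solve $q$-$P(A_3)$, and for each $t$
\[
y'(t)=y(t)+O(\eta),\qquad z'(t)=z(t)+O(\eta).
\]
Inequivalent matrices $A$ give different classes.
\item[(2)] A class of Jimbo--Sakai matrices is the unfolding of a class with the local type of \eqref{eq:M} if and only if
\begin{equation}\label{eq:crit}
\begin{aligned}
(P_{11}(\xi_i),P_{21}(\xi_i))&\ne(0,0)\quad\text{for all } i\in I_0,\\
(P_{11}(\xi_i),P_{12}(\xi_i))&\ne(0,0)\quad\text{for all } i\in I_\infty .
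\end{aligned}
\end{equation}
If \eqref{eq:crit} fails, no sequence of Jimbo--Sakai matrices in the class with $\eta\to0$ has a limit of the form \eqref{eq:M}.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Suppose $\nu=|I_0|>0$.
Make $A$ triangular over $\cO$ by means of its slope filtration.
Since $A_0$ is not nilpotent, the diagonal entries have orders $0$ and $\nu$, and scalar gauge transformations turn them into $\theta_1t$ and $cx^\nu$.
The equation $F=X+(\theta_1t)^{-1}cx^\nu\sigma F$ is solvable in $\hO$ for every $X\in\cO$. So $A$ is normal at $0$, with slopes $0$ and $\nu$.

We perform the $\nu$ steps at once. In the proof of Proposition~\ref{prop:step}, take
\[
Q_\ve=c\prod_{i\in I_0}(x-\xi_i),\qquad g_\ve=\prod_{i\in I_0}\varphi(\xi_i/x).
\]
Steps 2, 4 and 5 apply without change, with errors $O(\eta)$.
The bundle $V_0$ is replaced with the kernel of its map to the fibres of $\cG$ at the points $\xi_iq^\Z$, which is the result of the $\nu$ unfoldings.
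The determinant is multiplied by $\prod_{i\in I_0}(1-\xi_i/x)$, and $\theta_1t$ remains an eigenvalue of the constant term.

We then treat the starred matrix in the same way, using the points $1/(q\xi_i)$ with $i\in I_\infty$.
The first gauge transformation is holomorphic and $I+O(\eta)$ near $\infty$. So we can use the triangular form of $A^*$ itself, and the estimates are uniform.
The determinant is multiplied by $\prod_{i\in I_\infty}(1-x/\xi_i)$, and $\kappa_1$ remains an eigenvalue of the leading coefficient.

After conjugation by a constant matrix $I+O(\eta)$, we obtain $A'=A+O(\eta)$ of the form \eqref{eq:JS}.
The estimates for $y'$ and $z'$ follow from \eqref{eq:yz}.
By Lemma~\ref{lem:data} and (RH), the class of $A'$ is independent of $t$ and of the representatives $a_i$, and it determines the class of $A$.

Let $B'$ be a rational matrix with $B'[A'(x,t)]=A'(x,qt)$.
On each spiral, $B'$ is holomorphic at the points close to $0$ and $\infty$.
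Propagate this from both ends by \eqref{eq:cc}. By \eqref{eq:nr}, the only possible poles in $\C^*$ are simple poles at $q\xi_1$ and $q\xi_2$.

The lowest term of \eqref{eq:cc} and $\theta_1/\theta_2'\notin q^\Z$ show that $B'$ has order $1$ at $0$.
The highest term and $\kappa_1/\kappa_2'\notin q^\Z$ show that $B'(\infty)$ is finite and diagonal. It is invertible, by the same argument for $B'^{-1}$.
Hence $B'$ has the form \eqref{eq:B} after a diagonal gauge transformation, which does not affect $y'$ and $z'$. So $(y',z')$ solves $q$-$P(A_3)$.

The same reasoning, applied to two matrices with equal parameters, shows that a rational equivalence between them is constant and diagonal. This proves the uniqueness.

(2) In each step $m=1$.
For $i\in I_0$, the extension in Lemma~\ref{lem:data} is the quotient by $L_1$ of the bundle enlarged to $V_\infty$ at the point $\xi_iq^\Z$.
It is non-split if and only if it has no torsion. This holds if and only if $L_1\to V_\infty$ does not vanish at that point, which is the first line of \eqref{eq:crit}.
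The dual statement gives the second line.
The conditions concern different points of $E$, so they do not affect each other.

Finally, let $Y^0$ be the entire vector solution of $\theta_1t\,\sigma Y^0=A'Y^0$ with $Y^0(0)\ne0$.
It generates $L_1$, and the condition for $i\in I_0$ is equivalent to $Y^0(q\xi_i)\ne0$.
The Taylor coefficients of $Y^0$ satisfy
\[
(q^j\theta_1t-A_0')Y_j=A_1'Y_{j-1}+\diag(\kappa_1,\kappa_2')Y_{j-2}.
\]
Suppose that $A'$ tends to a matrix of the form \eqref{eq:M} as $\eta\to0$, and that $I_0\ne\emptyset$.
The limit of $A_0'$ has eigenvalues $\theta_1t$ and $0$, so $(q^j\theta_1t-A_0')^{-1}=O(|q|^{-j})$ uniformly for $j\ge1$.
Thus a suitably normalized $Y^0$ converges near $0$ to a function which does not vanish at $0$.
As $\xi_i\to0$, we get $Y^0(q\xi_i)\ne0$ for small $\eta$.
The same argument for $A'^*$ gives the conditions for $I_\infty$.
\end{proof}

\section{Concluding remarks}
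We showed that every rational $q$-difference Lax form with $|q|\ne1$ is obtained from a Fuchsian one along a sequence of Schlesinger transformations.
For the seven equations of \cite{M}, Theorem~\ref{thm:qP} turns the coalescence of the equations into a convergence of individual solutions.
It also identifies the classes of each degenerate local type with the classes of $q$-$P(A_3)$ whose connection matrix satisfies \eqref{eq:crit}.

In Theorem~\ref{thm:main} the small parameters are chosen one after another. We proved a joint limit with a rate only for the systems of Section~\ref{sec:a3}, and there the estimate is not claimed to be uniform in $t$.
The method uses $|q|\ne1$ in an essential way, and it does not apply to Lax forms of symmetric or elliptic type.
Whether those degenerations can also be made connection preserving is not answered here.

\begin{thebibliography}{99}

\bibitem{B}
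G. D. Birkhoff,
The generalized Riemann problem for linear differential equations and the allied problems for linear difference and $q$-difference equations,
\textit{Proc.\ Amer.\ Acad.\ Arts Sci.}~\textbf{49} (1913), 521--568.

\bibitem{Bo}
A. A. Bolibrukh,
On isomonodromic confluences of Fuchsian singularities,
\textit{Proc.\ Steklov Inst.\ Math.}~\textbf{221} (1998), 117--132.

\bibitem{BP}
T. Bridgeland and M. van der Put,
Riemann--Hilbert for linear $q$-difference equations,
arXiv:2612.33045.

\bibitem{H}
K. Hiroe,
Deformation of moduli spaces of meromorphic $G$-connections on $\mathbb{P}^1$ via unfolding of irregular singularities,
arXiv:2407.20486.

\bibitem{JS}
M. Jimbo and H. Sakai,
A $q$-analog of the sixth Painlev\'e equation,
\textit{Lett.\ Math.\ Phys.}~\textbf{38} (1996), 145--154.

\bibitem{KNY}
K. Kajiwara, M. Noumi and Y. Yamada,
Geometric aspects of Painlev\'e equations,
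\textit{J.\ Phys.\ A}~\textbf{50} (2017), 073001.

\bibitem{K}
H. Kawakami,
A $q$-analogue of the matrix fifth Painlev\'e system,
arXiv:2301.12837.

\bibitem{LTX}
J. Lin, Q. Tang and X. Xu,
Monodromy and isomonodromy for linear $q$-difference systems with coefficient matrix $Ax+B$,
arXiv:2608.29520.

\bibitem{Ma}
T. Mano,
Asymptotic behaviour around a boundary point of the $q$-Painlev\'e VI equation and its connection problem,
\textit{Nonlinearity}~\textbf{23} (2010), 1585--1608.

\bibitem{MST}
K. Matsugashita, T. Suzuki and S. Tsuchimi,
Degenerations of the fourth order $q$-Garnier system arising from confluences in quivers,
arXiv:2604.04463.

\bibitem{M}
M. Murata,
Lax forms of the $q$-Painlev\'e equations,
\textit{J.\ Phys.\ A}~\textbf{42} (2009), 115201; arXiv:0810.0058.

\bibitem{ORS}
Y. Ohyama, J.-P. Ramis and J. Sauloy,
The space of monodromy data for the Jimbo--Sakai family of $q$-difference equations,
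arXiv:2005.10122.

\bibitem{O}
C. M. Ormerod,
The lattice structure of connection preserving deformations for $q$-Painlev\'e equations I,
\textit{SIGMA}~\textbf{7} (2011), 045.

\bibitem{PR}
M. van der Put and M. Reversat,
Galois theory of $q$-difference equations,
\textit{Ann.\ Fac.\ Sci.\ Toulouse Math.}~\textbf{16} (2007), 665--718.

\bibitem{R1}
E. M. Rains,
Generalized Hitchin systems on rational surfaces,
arXiv:1307.4033.

\bibitem{R2}
E. M. Rains,
The noncommutative geometry of elliptic difference equations,
arXiv:1607.08876.

\bibitem{RSZ}
J.-P. Ramis, J. Sauloy and C. Zhang,
Local analytic classification of $q$-difference equations,
\textit{Ast\'erisque}~\textbf{355} (2013).

\bibitem{S}
H. Sakai,
Rational surfaces associated with affine root systems and geometry of the Painlev\'e equations,
\textit{Comm.\ Math.\ Phys.}~\textbf{220} (2001), 165--229.

\bibitem{SY}
H. Sakai and M. Yamaguchi,
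Spectral types of linear $q$-difference equations and $q$-analog of middle convolution,
arXiv:1410.3674.

\bibitem{ST}
P. Seidel and R. Thomas,
Braid group actions on derived categories of coherent sheaves,
\textit{Duke Math.\ J.}~\textbf{108} (2001), 37--108.

\bibitem{Y}
Y. Yamada,
Lax formalism for $q$-Painlev\'e equations with affine Weyl group symmetry of type $E_n^{(1)}$,
\textit{Int.\ Math.\ Res.\ Not.} (2011), 3823--3838.

\end{thebibliography}

\end{document}
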